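\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{ourtheorem}{Theorem}
\newtheorem{ourcorollary}[ourtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fm}{f^{\mathrm{mon}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\F}{\mathcal F}

\title{Avoider-Enforcer $H$-games and the separation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study biased Avoider-Enforcer games on the edge set of $K_n$, in which Avoider loses by claiming a copy of a fixed graph $H$. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o conjectured that, under the strict rules, the lower and upper threshold biases have different orders of magnitude for every connected $H$ with at least two edges. We disprove this by giving a connected graph for which both are $\Theta(n^{8/9})$. We also show that the conjecture does hold, with a polynomial gap, for strictly balanced graphs. Under the monotone rules we determine the order of the threshold bias for a class of graphs that contains all edge-transitive graphs. In particular, for the clique $K_t$ it is $\Theta(n^{2t/((t+1)(t-2))})$. These results come from one strategy for Enforcer, which repeatedly applies a deletion algorithm to the copies of $H$ that Avoider may still complete.
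\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a positional game two players take turns claiming the elements of a finite board, and the winner is decided by a prescribed family of subsets of the board. An element that nobody has claimed is called \emph{free}. The books~\cite{Beck,HKSSbook} give a broad account of the subject. In this paper the board is the edge set of $K_n$, and the prescribed sets are the copies of a fixed graph $H$. Such games are known as \emph{$H$-games}, and their outcome is governed by densities of subgraphs of $H$.

\begin{definition}
The \emph{density} of a graph $F$ is $d(F)=e(F)/v(F)$, and $m(H)=\max\{d(F) : F\subseteq H\}$. The graph $H$ is \emph{strictly balanced} if $d(F)<d(H)$ for all $F\subsetneq H$. If $H$ has at least two edges, we also set
\[
\mu^-(H)=\min_{e\in E(H)} m(H-e),\qquad \mu^+(H)=\max_{e\in E(H)} m(H-e),
\]
\[
m'(H)=\max_{F\subseteq H}\frac{e(F)-1}{v(F)},\qquad m_2(H)=\max_{F\subseteq H,\ v(F)\ge 3}\frac{e(F)-1}{v(F)-2}.
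\]
\end{definition}

Note that $m'(H)\le\mu^-(H)\le\mu^+(H)\le m(H)$.

For two of the standard conventions the $H$-game is well understood. Bednarska and \L uczak~\cite{BL} proved that the threshold bias of the Maker-Breaker game is $\Theta(n^{1/m_2(H)})$. Nenadov~\cite{Nenadov} proved that Waiter can force a copy of $H$ in the Waiter-Client game up to bias $\Theta(n^{1/m(H)})$. Much less is known about the third convention, which is our subject.

In the \emph{strict} $(1:b)$ Avoider-Enforcer $H$-game, each round consists of Avoider claiming exactly one free edge and then Enforcer claiming exactly $b$ free edges. In the \emph{monotone} game, introduced in~\cite{HKSS}, they claim at least one and at least $b$ edges, respectively. In both versions a player who finds too few free edges takes all of them. Enforcer wins if Avoider's final graph contains a copy of $H$, and otherwise Avoider wins.

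The monotone game has a \emph{threshold bias} $\fm_H=\fm_H(n)$, the largest $b$ for which Enforcer wins. In the strict game the winner may change many times as $b$ grows, so two thresholds are used~\cite{HKS}. The \emph{lower threshold} $f^-_H$ is the largest $b_0$ such that Enforcer wins for all $b\le b_0$. The \emph{upper threshold} $f^+_H$ is the largest $b$ for which Enforcer wins. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} initiated the study of these parameters for $H$-games. They proved that $\fm_{K_3}=\Theta(n^{3/2})$, and posed what is now called the separation conjecture.

\begin{conjecture}[\cite{HKSS}]\label{conj:sep}
For every connected graph $H$ with at least two edges, $f^-_H$ and $f^+_H$ are not of the same order.
\end{conjecture}

Grzesik, Mikala\v{c}ki, Nagy, Naor, Patk\'os and Skerman~\cite{stars} confirmed it for stars. Bednarska-Bzd\c{e}ga, Ben-Eliezer, Gishboliner and Tran~\cite{BBGT} confirmed it for all connected graphs with at most one cycle. For general $H$ the following upper bounds are known.

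\begin{theorem}[\cite{BB,BBGT}]\label{thm:known}
For every graph $H$ with at least two edges, $\fm_H$ and $f^+_H$ are $O(n^{1/m'(H)})$, and $f^-_H=O(n^{1/m(H)})$.
\end{theorem}

To the best of our knowledge, the general lower bounds obtained so far do not go beyond the Maker-Breaker threshold $n^{1/m_2(H)}$; see~\cite{BB,BBGT}. Already for $K_4$ this leaves the exponent of the monotone threshold anywhere between $2/5$ and $4/5$. What has been missing is a good strategy for Enforcer, and we provide one.

\subsection{Monotone games}

\begin{ourtheorem}\label{thm:mon}
For every graph $H$ with at least two edges there are constants $c,C>0$ such that, for all large $n$,
\[
cn^{1/\mu^+(H)}\le \fm_H\le Cn^{1/\mu^-(H)}.
\]
\end{ourtheorem}

The two bounds match whenever $m(H-e)$ does not depend on $e$. This happens for edge-transitive graphs, and for graphs with two edge-disjoint subgraphs of density $m(H)$. It also happens for $2$-edge-connected regular graphs, which gives the following.

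\begin{ourcorollary}\label{cor:clique}
If $H$ is regular and $2$-edge-connected, then $\fm_H=\Theta\big(n^{v(H)/(e(H)-1)}\big)$. In particular, $\fm_{K_t}=\Theta\big(n^{2t/((t+1)(t-2))}\big)$ for every $t\ge3$.
\end{ourcorollary}

\subsection{Strict games}

Call a graph \emph{spacious} if any two of its vertices of degree at least three are at distance at least three. For example, subdividing every edge of any graph twice produces a spacious graph.

\begin{ourtheorem}\label{thm:spacious}
If $H$ is spacious and contains a cycle, then $f^-_H=\Theta(n^{1/m(H)})$.
\end{ourtheorem}

Let $J$ be the graph formed by three internally disjoint paths of length three between two vertices. Let $H_\ell$ consist of two disjoint copies of $J$, together with a path of length $\ell$ joining a vertex of degree three in one copy to a vertex of degree three in the other. The graph $H_9$ has $24$ vertices and $27$ edges.

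\begin{ourtheorem}\label{thm:counter}
For every $\ell\ge9$, the thresholds $f^-_{H_\ell}$, $f^+_{H_\ell}$ and $\fm_{H_\ell}$ are all $\Theta(n^{8/9})$. Hence Conjecture~\ref{conj:sep} is false.
\end{ourtheorem}

The counterexample relies on having two edge-disjoint densest subgraphs. At the other extreme the conjecture is true, and in particular it holds for all cliques.

\begin{ourtheorem}\label{thm:upper}
Let $H$ be a graph with at least two edges.
\begin{enumerate}[$(1)$]
\item We have $f^+_H=\Omega(n^{1/m(H)})$ and $f^+_H=O(n^{1/\mu^-(H)})$.
\item If $\mu^+(H)\ge1$, then there is $c>0$ such that $f^+_H\ge cn^{1/\mu^+(H)}$ for infinitely many $n$.
\item If $H$ is strictly balanced, then there is $\delta>0$ such that $f^+_H\ge n^\delta f^-_H$ for all large $n$.
\end{enumerate}
\end{ourtheorem}

\subsection{The method}

Part of our strategy resembles the deletion algorithm of Kronenberg, Mond and Naor~\cite{KMN}, devised for $H$-games on the vertex set of a random graph. It removes elements that lie in no copy of $H$, and also \emph{bad pairs}, which are pairs of elements that lie in exactly the same copies. What remains is a stable core, and the game on the core decides the game on the whole board.

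In~\cite{KMN} the algorithm is run once, by the player who wants to prevent a copy of $H$. Here a similar algorithm is run repeatedly, by the player who wants to force one. Enforcer assigns masses to the copies of $H$ that Avoider may still complete, deletes bad edges until the position is stable, and then claims only edges outside the core. Sooner or later Avoider has to claim an edge of the core, and by stability this creates more mass than the deletions have cost.

Under the strict rules the size of the core must also lie in a prescribed residue class modulo $b+1$. This is the divisibility obstruction that Ferber, Krivelevich and Naor~\cite{FKN} found for games with disjoint losing sets. We show that it is caused by an approximate form of bad pairs. It can be overcome if $b+1$ has no small prime factor. If $H$ is spacious, then Enforcer can afford to delete all bad pairs, and the obstruction disappears for every $b$.

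The use of exponential masses goes back to the potential method~\cite{Beck}. The closest earlier result on the forcing side is Nenadov's theorem~\cite{Nenadov}, although Waiter, unlike Enforcer, dictates the set from which the opponent must choose. Our upper bounds use the argument of Bednarska-Bzd\c{e}ga~\cite{BB}, and the idea of choosing $b$ by number-theoretic means is taken from~\cite{BB,BBGT}.

\subsection{Organization of the paper}

Section~\ref{sec:pre} contains two auxiliary lemmas. In Section~\ref{sec:general} we present the deletion algorithm and the strategies of both players. We deduce the results on monotone games in Section~\ref{sec:mon}, and those on strict games in Section~\ref{sec:strict}. Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$ and regard an edge as a set of two vertices. An \emph{embedding} is an injective homomorphism, and $\emb(F,A)$ is the number of embeddings of $F$ in $A$. Isolated vertices of $H$ do not affect the game, so we assume that there are none. Throughout, $n$ is large in terms of $H$.

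\subsection{Partitioning sparse matrices}

The next lemma is a weighted form of frugal coloring~\cite{HMR}.

\begin{lemma}\label{lem:pave}
For all $D\ge1$ and $\theta>0$ there is $K_0=K_0(D,\theta)$ with the following property. Let $(a(x,y))_{x\in X,y\in Y}$ be a finite matrix with entries in $[0,1]$, all of whose row and column sums are at most $D$. Then $X$ can be partitioned into at most $K_0$ classes so that for every class $S$ and every $y\in Y$,
\[
\sum_{x\in S}a(x,y)-\max_{x\in S}a(x,y)\le\theta .
\]
\end{lemma}

\begin{proof}
For $i\ge0$ let $B_{y,i}=\{x: 2^{-i-1}<a(x,y)\le2^{-i}\}$. Then $\sum_i2^{-i}|B_{y,i}|\le2D$ for every $y$. Also, given $i$, each $x$ lies in at most $2^{i+1}D$ of the sets $B_{y,i}$. Let $s=\lceil24D/\theta\rceil$, and let $i_0$ be large in terms of $D$ and $\theta$.

Color the elements of $X$ independently and uniformly with $s$ colors. For $i\ge i_0$ let $E_{y,i}$ be the event that some color appears in $B_{y,i}$ more than $6|B_{y,i}|/s+2^{i/2}$ times. A binomial variable is at least $t$ with probability at most $2^{-t}$, whenever $t$ is at least six times its mean. Hence
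\[
\Pr[E_{y,i}]\le s\,2^{-2^{i/2}}2^{-6|B_{y,i}|/s}\le 8^{-i}\,2^{-6|B_{y,i}|/s}.
\]
For a fixed $x$, the product of $1-8^{-j}$ over all events $E_{y',j}$ with $x\in B_{y',j}$ is at least
\[
\exp\Big(-2\sum_{j\ge i_0}2^{j+1}D\,8^{-j}\Big)\ge2^{-6/s}.
\]
So the general Local Lemma~\cite[Lemma 5.1.1]{AS} applies, with the value $8^{-i}$ assigned to $E_{y,i}$, and there is a coloring in which none of the events occurs. For every color and every $y$, the entries $a(x,y)\le2^{-i_0}$ with $x$ of that color then sum to at most
\[
\sum_{i\ge i_0}2^{-i}\big(6|B_{y,i}|/s+2^{i/2}\big)\le 12D/s+4\cdot2^{-i_0/2}\le\theta .
\]
Finally, join $x$ and $x'$ if $a(x,y),a(x',y)>2^{-i_0}$ for some $y$. This graph has maximum degree at most $(2^{i_0}D)^2$. Refine our coloring by a greedy proper coloring of it. In each resulting class and for each $y$, at most one entry exceeds $2^{-i_0}$, which proves the lemma.
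\end{proof}

\subsection{Remainders}

We use the following form of van der Corput's estimate~\cite[Theorems 5.9, 5.11 and 5.13]{Tit}. Let $j\ge2$ and $\kappa=2^j-2$. Suppose that a smooth real function $f$ satisfies $|f^{(j)}|\asymp\zeta$ on an interval $I$ of length $X\ge1$. Then
\begin{equation}\label{eq:vdc}
\Big|\sum_{t\in I\cap\mathbb Z}e^{2\pi if(t)}\Big|=O\big(X\zeta^{1/\kappa}+X^{1-2^{2-j}}\zeta^{-1/\kappa}\big).
\end{equation}

\begin{lemma}\label{lem:rem}
Given a positive integer $L$ and $0<\alpha<\beta<1$, there is $\eta>0$ such that the following holds for all large $N$ and all $N^\alpha\le Q\le N^\beta$. Every open subinterval of $(0,1)$ of length $Q^{-\eta}$ contains the fractional part of $N/q$ for some $q\in[Q,2Q]$ with $q\equiv1\pmod{L!}$.
\end{lemma}

\begin{proof}
Write $N=Q^s$, and let $j\ge2$ be the least integer for which $\sigma:=j+1-s\ge1/2$. Then $j$ is bounded in terms of $\alpha$, and $\sigma\le\max\{3/2,3-1/\beta\}<2$. Write $q=L!\,t+1$, so that $t$ ranges over an interval of length $\Theta(Q)$.

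For an integer $1\le h\le Q^{1/4}$, the function $f(t)=hN/(L!\,t+1)$ satisfies $|f^{(j)}|\asymp hQ^{-\sigma}$. As $2^{2-j}\ge2/\kappa$, the right-hand side of~\eqref{eq:vdc} is
\[
O\big(Q^{1-1/(4\kappa)}+Q^{1-(2-\sigma)/\kappa}\big).
\]
By the Erd\H{o}s--Tur\'an inequality~\cite[Chapter 2, Theorem 2.5]{KN}, the fractional parts in question have discrepancy $O(Q^{-2\eta})$ for some $\eta=\eta(\alpha,\beta)>0$. The lemma follows.
\end{proof}

\section{General results and tools for $H$-games}\label{sec:general}

In this section $H$ has $v$ vertices and $k\ge2$ edges, and $q=b+1$.

\subsection{A strategy for Avoider}

The following is essentially the criterion of~\cite{BB}. We include its short proof.

\begin{claim}\label{cl:avoid}
Let $\mu>0$ and $t\ge k2^{k+1}n^{1/\mu}$. Avoider has a strategy, claiming one edge per move, with the following property. If Enforcer claims at least $t$ edges in each of the first $i$ rounds, then after round $i$ Avoider's graph contains no copy of any $F\subseteq H$ with $d(F)\ge\mu$.
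\end{claim}

\begin{proof}
Let $\rho=k/(t+k)$. Consider the copies in $K_n$ of those $F\subseteq H$ that have $d(F)\ge\mu$ and no isolated vertices. Give a copy the value $0$ if Enforcer owns one of its edges, and otherwise the value $\rho^j$, where $j$ is its number of free edges. Initially the total value is at most $\sum_F(n^{1/\mu}k/t)^{e(F)}\le1/2$.

Avoider claims a free edge for which the total value $u$ of the copies containing it is smallest. This raises the total by $tu/k$. Every remaining free edge lies in copies of total value at least $u$, and a copy has at most $k$ edges, so Enforcer's reply lowers the total by at least $tu/k$. Thus the total is below $1$ after round $i$, whereas a copy owned by Avoider would have value $1$.
\end{proof}

\subsection{Live copies}

We turn to Enforcer. For a graph $F$, possibly with isolated vertices, let
\[
N_F=n^{v(F)}q^{-e(F)}.
\]
Fix the constants
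\[
L=8k^2,\quad \eps=\frac1{4L},\quad \theta=\frac{\eps}{12k},\quad K=2L\,K_0(5k^2,\theta),\quad \Lambda=\frac{100(K+k)}{\theta},\quad B=80^k,
\]
and put $\lambda=\Lambda q$. Let $Z=Z(H)$ be a sufficiently large constant, chosen after all other constants in this section.

\begin{definition}\label{def:adm}
Let $r\in[q]$. The triple $(n,q,r)$ is \emph{admissible} if
\begin{enumerate}[(A1)]
\item $N_F\ge Z$ for every $F\subseteq H$ with $1\le e(F)<k$, and
\item $qN_H\ge Zr$.
\end{enumerate}
We say that we are in the \emph{flexible case} if, in addition, $H$ is spacious and $q\le n/Z$.
\end{definition}

For the rest of the section we fix an admissible triple. Enforcer's aim is to obtain $r$ edges, each of which would complete a copy of $H$ in Avoider's graph.

From now on a \emph{copy} is an injection $\varphi:V(H)\to[n]$. There are $(n)_v=n(n-1)\cdots(n-v+1)\ge n^v/2$ copies. Enforcer maintains a \emph{position}, which consists of a graph $A$ on $[n]$ and a family of \emph{live} copies. The edges of $A$ are called \emph{recorded}, and they will always belong to Avoider. Initially $A$ is empty and all copies are live.

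For a copy $\varphi$ let $T(\varphi)=\{e\in E(H):\varphi(e)\in A\}$. We say that $\varphi$ \emph{misses} the edges $\varphi(e)$ with $e\notin T(\varphi)$. Its \emph{level} is $|T(\varphi)|$ and its \emph{mass} is $\lambda^{|T(\varphi)|}/(n)_v$. The \emph{weight} $w(x)$ of an edge $x$ is the total mass of the live copies that miss $x$. Similarly, $w(x,y)$ is the total mass of those that miss both $x$ and $y$. An edge is \emph{live} if its weight is positive.

The position changes in two ways.
\begin{itemize}
\item Some live copies are \emph{discarded}, that is, they stop being live. Their total mass is the \emph{loss}. To \emph{delete} an edge means to discard all live copies that miss it.
\item A live edge $x$ is \emph{recorded}, that is, added to $A$. The live copies that missed $x$ move up one level, and enter their new levels with total mass $\lambda w(x)$.
\end{itemize}
An edge that has stopped being live never becomes live again. Let $G_j$ be the total mass that has entered level $j$ so far, with $G_0=1$, and let $G=\sum_jG_j$. At all times
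\begin{equation}\label{eq:mass}
\text{total live mass}=G-(G-1)/\lambda-\text{total loss}.
\end{equation}

To keep $A$ from containing too many copies of any small graph, we put prices on edges. Let $\F$ be the set of all graphs that have at least one edge and vertex set $[s]$ for some $s\le2v$. Define $C_0=1$, and recursively
\[
R_i=100\,i\,|\F|\,C_{i-1},\qquad C_i=R_iB/\theta .
\]
For $x\notin A$, let $n_F(x)$ be the number of embeddings of $F$ in $A+x$ that use $x$. The \emph{price} of $x$ is
\[
\pi(x)=\sum_{F\in\F}\frac{n_F(x)}{R_{e(F)}\,qN_F}.
\]
The price of an unrecorded edge does not decrease with time.

\subsection{The deletion algorithm}

The algorithm repeatedly applies the first applicable rule in the following list.
\begin{enumerate}[(D1)]
\item If $x$ is the only edge missed by some live copy, declare $x$ a \emph{threat} and delete it.
\item If $G_j\ge80^j$ for some $j\ge1$, and there are live copies of level less than $j$, discard all of them.
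\item If $w(x)>1/\lambda$, delete $x$.
\item If $0<w(x)<\pi(x)$, delete $x$.
\item (In the flexible case only.) If $x\ne y$ are live edges with $w(x,y)\ge\max\{w(x),w(y)\}/(8k)$, call $\{x,y\}$ a \emph{bad pair} and delete both edges.
\end{enumerate}
A position is \emph{stable} if no rule applies. A recording of $x$ is \emph{legal} if the current position was obtained from a stable one by discarding copies, and $x$ has kept at least a $\theta$-fraction of the weight it had in that stable position. Enforcer will only make legal recordings, and we assume this in the following claims. In particular, every live copy misses at least one edge at all times.

\begin{claim}\label{cl:count}
At all times $G_j\le2\cdot80^j$ for every $j$, and $G\le B$. Moreover, $\emb(F,A)\le C_{e(F)}N_F$ for every graph $F$ with at most $2v$ vertices, and $\sum_{x\notin A}\pi(x)\le1/100$.
\end{claim}

\begin{proof}
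By (D3), a legal recording increases $G$ by at most $1$. Once $G_j\ge80^j$, rule (D2) empties all lower levels before the next recording, and $G_j$ never grows again. So $G_j\le80^j+1$. Only levels below $k$ occur, and hence $G\le B$.

By (D4), an edge $x$ has weight at least $\theta\pi(x)$ when it is recorded. The weights of the recorded edges at these moments sum to $(G-1)/\lambda\le B/q$, so their prices sum to at most $B/(\theta q)$. For $F\in\F$, the number $\emb(F,A)$ is the sum of $n_F(x)$ over the same edges at the same moments. Therefore $\emb(F,A)\le R_{e(F)}N_FB/\theta=C_{e(F)}N_F$. For edgeless $F$ the bound is trivial.

Finally, for $F\in\F$ we have
\[
\sum_{x\notin A}n_F(x)\le\sum_{e\in E(F)}\emb(F-e,A)\le e(F)\,C_{e(F)-1}\,qN_F ,
\]
and the last assertion follows from the choice of $R_i$.
\end{proof}

Let $C$ be the largest of the constants $C_{e(F)}$ with $F\in\F$. For $T\subseteq E(H)$ and $W\subseteq V(H)$, let $e_T(W)$ be the number of edges of $T$ inside $W$, and define
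\[
g_T(W)=\min\big\{n^{|W'|}q^{-e_T(W')}: W\subseteq W'\subseteq V(H)\big\}.
\]
For an injection $\psi:W\to[n]$, let $z_T(\psi)$ be $\lambda^{|T|}/(n)_v$ times the number of copies $\varphi$, live or not, that extend $\psi$ and satisfy $\varphi(T)\subseteq A$. This quantity does not decrease with time. Thus its present value bounds the mass, at any earlier moment, of the live copies that extend $\psi$ and have $T(\varphi)=T$.

\begin{claim}\label{cl:second}
There is a constant $C'$, not depending on $Z$, such that the following holds at all times, for all $T$ and $W$.
\begin{enumerate}[$(a)$]
\item At most $Cg_T(W)$ injections $\psi:W\to[n]$ have $z_T(\psi)>0$.
\item Every set $\Psi$ of injections $W\to[n]$ satisfies $\sum_{\psi\in\Psi}z_T(\psi)\le\sqrt{C'|\Psi|/g_T(W)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $W'$ attain the minimum in $g_T(W)$. If $z_T(\psi)>0$, then $\psi$ extends to an embedding in $A$ of the graph that $T$ induces on $W'$. So $(a)$ follows from Claim~\ref{cl:count}.

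For $(b)$ we count the pairs of copies $\varphi,\varphi'$ that agree on $W$ and map $T$ into $A$. Classify them according to which vertices $u,u'$ satisfy $\varphi(u)=\varphi'(u')$. The number of classes depends only on $v$. Fix a class, and let $W'\supseteq W$ now be the set of vertices that $\varphi$ maps into the image of $\varphi'$. The pairs in the class correspond to embeddings in $A$ of a graph with $2v-|W'|$ vertices and at least $2|T|-e_T(W')$ edges. By Claim~\ref{cl:count} there are at most $Cn^{2v}q^{-2|T|}/g_T(W)$ of them. Multiplying by
\[
\big(\lambda^{|T|}/(n)_v\big)^2\le4\Lambda^{2k}q^{2|T|}n^{-2v}
\]
and summing over the classes gives $\sum_\psi z_T(\psi)^2\le C'/g_T(W)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

We can now show that the deletion algorithm is cheap.

\begin{claim}\label{cl:loss}
As long as at most $r$ threats have been declared, the total loss $P$ caused by rules \textup{(D1)--(D5)} is at most $G/10$.
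\end{claim}

\begin{proof}
Rule (D2) causes a loss at most once for each $j$, and this loss is at most $\sum_{i<j}2\cdot80^i\le G_j/20$. Its total loss is therefore at most $G/20$. Since $G\ge1$, it suffices to show that each of the other four rules loses at most $1/100$. For (D4) this follows from Claim~\ref{cl:count}, because a deleted edge is never recorded.

Let $T\subseteq E(H)$ and $e\in E(H)\setminus T$. For $W'\supseteq e$ we have $n^{|W'|}q^{-e_T(W')}=qN_F$, where $F$ is the graph that $T\cup\{e\}$ induces on $W'$. Admissibility and $r\le q$ give
\begin{equation}\label{eq:g}
g_T(e)\ge Zr,\qquad\text{and}\qquad g_T(e)\ge Zq\ \text{ if } |T|\le k-2 .
\end{equation}
The loss from deleting an edge $x$ is at most the sum of $z_T(\psi)$ over the at most $k2^k$ pairs $(T,e)$ and the two bijections $\psi:e\to x$. Rule (D1) deletes at most $r$ edges. By Claim~\ref{cl:second}$(b)$ and~\eqref{eq:g}, it loses at most $k2^k\sqrt{2C'/Z}\le1/100$.

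The total loss of all kinds is at most $G\le B$, so (D3) deletes at most $B\lambda$ edges. It is applied only when (D1) is not applicable, and then all live copies have level at most $k-2$. In the same way we see that it loses at most $k2^k\sqrt{2C'B\Lambda/Z}\le1/100$.

It remains to consider (D5), so assume that we are in the flexible case. Fix $T$ and distinct edges $e,f\in E(H)\setminus T$. We first show that
\begin{equation}\label{eq:twin}
\min\{g_T(e),g_T(f)\}\le\frac qn\,g_T(e\cup f).
\end{equation}
The symmetric difference of $e$ and $f$ contains two vertices at distance at most two. As $H$ is spacious, one of them, say $u$, has degree at most two in $H$. Since $u$ lies in $e$ or in $f$, it lies in at most one edge of $T$. Let $W'$ attain the minimum in $g_T(e\cup f)$. Then $W'\setminus\{u\}$ still contains one of $e$ and $f$, and removing $u$ multiplies $n^{|W'|}q^{-e_T(W')}$ by at most $q/n$. This proves~\eqref{eq:twin}.

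Let $\Psi$ be the set of injections $\psi:e\cup f\to[n]$ such that $z_T(\psi)>0$ and $\{\psi(e),\psi(f)\}$ was deleted as a bad pair. The deleted bad pairs are pairwise disjoint. So the restriction of $\psi\in\Psi$ to $e$ determines $\psi$ up to two choices, and so does its restriction to $f$. Both restrictions have positive $z_T$. Claim~\ref{cl:second}$(a)$ and~\eqref{eq:twin} give $|\Psi|\le2Cg_T(e\cup f)/Z$, and Claim~\ref{cl:second}$(b)$ then gives
\[
\sum_{\psi\in\Psi}z_T(\psi)\le\sqrt{2CC'/Z}.
\]
Deleting a bad pair $\{x,y\}$ loses at most $16k\,w(x,y)$. Summing over all $(T,e,f)$, we find that (D5) loses at most $16k^32^k\sqrt{2CC'/Z}\le1/100$.
\end{proof}

\subsection{The structure of stable positions}

Deleting one edge may take away most of the weight of other edges, which then have to be deleted as well. The next lemma shows that Enforcer can nevertheless control the exact number of live edges.

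\begin{lemma}\label{lem:units}
Consider a stable position in which every live edge has weight at least $\tau>0$, and at least $Kq$ live edges have weight at most $4k\tau$. Then there are an integer $1\le\ell\le L$ and $2q$ pairwise disjoint sets of $\ell$ live edges, called \emph{units}, with the following property. If all edges in some of the units are deleted, then the loss is at most $10kq\tau$, and every other live edge keeps at least a $\theta$-fraction of its weight. In the flexible case $\ell=1$.
\end{lemma}

\begin{proof}
Here $w$ and the word ``live'' refer to the given position. Call a live edge \emph{light} if its weight is at most $4k\tau$. For a light edge $x$ we define a set $U(x)$ by a trial deletion, started afresh from the given position. Put $x$ in $U(x)$ and delete it. Then, as long as some live edge outside $U(x)$ has current weight below $\eps\tau$ (possibly zero), put it in $U(x)$ and delete it.

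The loss in this trial is at most $4k\tau+\eps\tau|U(x)|$. It is also at least $\tau|U(x)|/k$, because a copy misses at most $k$ edges. Hence $|U(x)|\le L$. It follows that the loss is at most $5k\tau$, and that the discarded copies which do not miss $x$ have total mass at most $\tau/4$. Consequently,
\begin{equation}\label{eq:dep}
w(x,y)\ge w(y)-\tau/4\ge\tfrac34w(y)\qquad\text{for every } y\in U(x).
\end{equation}
Since $\sum_xw(x,y)\le kw(y)$, every edge lies in at most $2k$ of the sets $U(x)$. If $y\in U(x)\setminus\{x\}$, then~\eqref{eq:dep} also gives $w(x,y)\ge3\tau/4\ge w(x)/(8k)$. In the flexible case $\{x,y\}$ would be a bad pair, so in that case $U(x)=\{x\}$.

For light $x$ and live $y$, let $a(x,y)$ be the fraction of $w(y)$ that is lost when $U(x)$ is deleted. Then $\sum_ya(x,y)\le k\cdot5k\tau/\tau=5k^2$. Also $\sum_xa(x,y)\le2k^2$, as each copy is discarded in at most $2k^2$ trials. If $y\in U(x)$, then $a(x,y)=1$. Otherwise $y$ loses weight at most $5k\tau$ and keeps weight at least $\eps\tau$, so
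\begin{equation}\label{eq:keep}
a(x,y)\le1-\frac{\eps}{\eps+5k}\le1-2\theta .
\end{equation}

Apply Lemma~\ref{lem:pave} to this matrix. By the choice of $K$, some class contains $2q$ light edges $x$ whose sets $U(x)$ have the same size $\ell$. These sets are the units. They are disjoint, since no $y$ has two entries equal to $1$ within a class. Deleting any number of them loses at most $2q\cdot5k\tau$. By~\eqref{eq:keep} and Lemma~\ref{lem:pave}, a live edge outside the deleted units loses at most a fraction $(1-2\theta)+\theta$ of its weight.
\end{proof}

\subsection{Enforcer's strategy}

Enforcer updates his position in \emph{steps}, each of which has four parts.
\begin{enumerate}[(S1)]
\item Run the deletion algorithm. If at some moment the total number of threats reaches $r$, halt the whole procedure. Otherwise, let $\tau$ be the smallest weight of a live edge in the resulting stable position.
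\item While fewer than $Kq$ live edges have weight at most $4k\tau$, do the following. Run the deletion algorithm with one more rule,
\begin{center}
(D6)\quad if $0<w(x)<2\tau$, delete $x$,
\end{center}
and then double $\tau$.
\item Delete some of the units given by Lemma~\ref{lem:units}, possibly none.
\item Record a live edge.
\end{enumerate}
The choices in (S3) and (S4) will be determined by the game. No new threat appears in (S2), since levels do not change there. At the start of each iteration of (S2), and at its end, the position is stable and all live edges have weight at least $\tau$. So Lemma~\ref{lem:units} applies in (S3), and the recording in (S4) is legal.

\begin{claim}\label{cl:alive}
Whatever choices are made in \textup{(S3)} and \textup{(S4)}, the total live mass is at least $1/2$ until the procedure halts. Moreover, \textup{(S2)} always terminates.
\end{claim}

\begin{proof}
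Consider any moment during an iteration of (S2) with parameter $\tau$. Suppose that so far in this iteration (D6) has deleted $s$ edges with loss $X\le2\tau s$, and the other rules have lost $Y$. At least $s-Kq$ of these $s$ edges had weight above $4k\tau$ when the iteration began, and all of that weight is gone. Hence $4k\tau(s-Kq)\le k(X+Y)$, which gives
\begin{equation}\label{eq:stage}
X\le4Kq\tau+Y .
\end{equation}
The terms $Y$, summed over all iterations of all steps, total at most $P$. Call the terms $4Kq\tau$ of a step, together with its loss in (S3), the \emph{cost} of the step. The total loss is then at most $2P$ plus the total cost.

A completed step with final parameter $\tau$ costs at most $(4K+10k)q\tau$, because the parameter doubles in each iteration. The edge recorded in this step has weight at least $\theta\tau$, so $G$ increases by at least $\Lambda q\theta\tau$. This is at least ten times the cost. Thus all completed steps together cost at most $G/10$.

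Whenever an iteration or part (S3) begins while live edges exist, we have $\tau\le1/\lambda$ by (D3). So the current step costs at most $(8K+10k)/\Lambda\le1/10$. By~\eqref{eq:mass} and Claim~\ref{cl:loss}, the live mass is at least
\[
G-\frac G{10}-\frac{2G}{10}-\frac G{10}-\frac1{10}\ge\frac12 .
\]
By induction, live edges therefore always exist. So $\tau\le1/\lambda$ throughout, and (S2) terminates.
\end{proof}

Each completed step adds an edge to $A$, so the procedure must eventually halt with $r$ threats. It remains to show that Enforcer can carry it out in the game.

\begin{lemma}\label{lem:enforce}
Let $(n,q,r)$ be admissible, where $q=b+1$.
\begin{enumerate}[$(a)$]
\item If $r=1$, then Enforcer wins the monotone $(1:b)$ $H$-game.
\item Suppose that $r\equiv\binom n2\pmod q$. If $q$ has no prime factor at most $L$, or if we are in the flexible case, then Enforcer wins the strict $(1:b)$ $H$-game.
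\end{enumerate}
\end{lemma}

\begin{proof}
Enforcer records only edges owned by Avoider, and he claims no live edge and no threat. If Avoider ever owns a threat, then he owns a copy of $H$. So we may assume that all threats are free.

Enforcer starts his first step after Avoider's first move. In each step he performs (S1) and (S2). If Avoider owns a live edge at this point, Enforcer deletes no unit, records that edge, and starts the next step at once. Otherwise all live edges are free, and he continues as follows.

$(a)$ Enforcer deletes $q$ units and claims all free edges that are not live. There are at least $q>b$ of them, so this is a legal move. Avoider must then claim one or more live edges. Enforcer records one of them and starts the next step.

Just before each of Avoider's moves, the live mass is at least $1/2$ and all weights are at most $1/\lambda$. For the first move this holds because each edge has weight $k/\binom n2$, and $n^2\ge Zq$ by (A1). If Avoider does not own a copy of $H$ after his move, then each of these live copies misses an edge that is still free. So at least $\lambda/2\ge b+1$ edges are free on each of Enforcer's turns. When the procedure halts, Enforcer can therefore claim all free edges except the threat. Avoider has to claim the threat, and loses.

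$(b)$ On each of Enforcer's turns, the number of free edges is congruent to $r-1$ modulo $q$. We first make an observation. Suppose that it is Enforcer's turn, and $U$ is a nonempty set of free edges with $|U|\equiv r\pmod q$. Then the number of free edges outside $U$ is congruent to $b$, and so is at least $b$. Hence Enforcer can move outside $U$. If Avoider also moves outside $U$, the same situation recurs. So Enforcer can force Avoider to be the first to claim an edge of $U$.

Now let $\ell$ be the size of the units. Either $\ell=1$, or $\ell\le L$ and $q$ has no prime factor at most $L$. In both cases $\gcd(\ell,q)=1$. By Lemma~\ref{lem:units}, deleting $j$ units reduces the number of live edges by exactly $j\ell$. So Enforcer can choose $0\le j<q$ such that afterwards the set $U$ of all live edges and threats satisfies $|U|\equiv r\pmod q$. He then forces Avoider to claim an edge of $U$. If this edge is a threat, Enforcer has won. Otherwise he records it and starts the next step.

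When the procedure halts, Enforcer applies the observation to the set of $r$ threats, and wins.
\end{proof}

\section{Monotone games}\label{sec:mon}

We first state the upper bound, which is the same under both sets of rules.

\begin{claim}\label{cl:upper}
If $b\ge k2^{k+1}n^{1/\mu^-(H)}$, where $k=e(H)$, then Avoider wins both the monotone and the strict $(1:b)$ $H$-game.
\end{claim}

\begin{proof}
Avoider follows Claim~\ref{cl:avoid} with $t=b$ and $\mu=\mu^-(H)$. Enforcer claims at least $b$ edges in every round except possibly the last. So Avoider's final graph, with its last edge removed, contains no subgraph of $H$ of density at least $\mu^-(H)$. If the final graph contained $H$, then this smaller graph would contain $H-e$ for some edge $e$. This is impossible, as $m(H-e)\ge\mu^-(H)$.
\end{proof}

The following implications will be used to verify admissibility:
\begin{align}
q\le n^{1/\mu^+(H)}/Z\quad&\Longrightarrow\quad (n,q,1)\text{ is admissible},\label{eq:adm1}\\
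q\le n^{1/m(H)}/Z\quad&\Longrightarrow\quad (n,q,r)\text{ is admissible for all }r\in[q].\label{eq:adm2}
\end{align}
Indeed, if $F$ has an edge and $q\le n^{1/d(F)}/Z$, then $N_F\ge Z$. Every $F$ in (A1) has $d(F)\le\mu^+(H)\le m(H)$, so (A1) holds in both cases. In~\eqref{eq:adm1}, condition (A2) holds because $qN_H=N_{H-e}\ge Z$. In~\eqref{eq:adm2}, it holds because $N_H\ge Z$ and $r\le q$.

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
The lower bound follows from~\eqref{eq:adm1} and Lemma~\ref{lem:enforce}$(a)$. The upper bound follows from Claim~\ref{cl:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Let $H$ be $\Delta$-regular and $2$-edge-connected, with $v$ vertices. At least two edges leave every nonempty proper subset of $V(H)$. So a subgraph with $v'<v$ vertices has density at most
\[
\frac\Delta2-\frac1{v'}<\frac\Delta2-\frac1v=\frac{e(H)-1}{v}.
\]
Thus $m(H-e)=(e(H)-1)/v$ for every edge $e$, and Theorem~\ref{thm:mon} applies. For cliques, note that $\binom t2-1=(t+1)(t-2)/2$.
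\end{proof}

\section{Strict games}\label{sec:strict}

Let $N=\binom n2$. Given $q$, let $r(q)\in[q]$ be the integer congruent to $N$ modulo $q$. In the strict game with $b=q-1$, exactly $r(q)$ edges are free before Avoider's last move.

For completeness we reprove the part of Theorem~\ref{thm:known} that we need.

\begin{claim}\label{cl:lowerthr}
If $m(H)\ge2/3$, then $f^-_H=O(n^{1/m(H)})$.
\end{claim}

\begin{proof}
Let $k=e(H)$, $t=\lceil k2^{k+1}n^{1/m(H)}\rceil$ and $Q=2(t+1)$. By Lemma~\ref{lem:rem}, with $\alpha=1/(2m(H))$ and $\beta=4/5$, there is $q\in[Q,2Q]$ with $r(q)>q/2\ge t+1$. For $b=q-1$, Enforcer claims at least $t$ edges in every round, including the last one. So Avoider wins by Claim~\ref{cl:avoid} with $\mu=m(H)$.
\end{proof}

\subsection{A counterexample to the separation conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:spacious}]
Since $H$ contains a cycle, $m(H)\ge1$, and the upper bound follows from Claim~\ref{cl:lowerthr}. Let $2\le q\le n^{1/m(H)}/Z$. The triple $(n,q,r(q))$ is admissible by~\eqref{eq:adm2}. As $q\le n/Z$, we are in the flexible case. By Lemma~\ref{lem:enforce}$(b)$, Enforcer wins the strict game with $b=q-1$ for every such $q$.
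\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The graph $H=H_\ell$ is connected and spacious. We claim that $m(H)=9/8$. The graph $J$ has $8$ vertices and $9$ edges, so $m(H)\ge9/8$. For the reverse inequality, let $F\subseteq H$ be connected with $j:=e(F)-v(F)\ge1$. We must show that $v(F)\ge8j$.

If all cycles of $F$ lie in one copy of $J$, then $F$ contains that copy and $j=1$, so we are done. Otherwise $F$ contains the connecting path and a $6$-cycle from each copy. Then $j\le3$, and $F$ contains $j-1$ of the two copies in full. Hence
\[
v(F)\ge(\ell-1)+12+2(j-1)\ge18+2j\ge8j .
\]

Removing an edge from $H$ leaves a copy of $J$ intact, so $\mu^-(H)=\mu^+(H)=9/8$. Theorem~\ref{thm:spacious} gives $f^-_H=\Omega(n^{8/9})$, and Claim~\ref{cl:upper} gives $f^-_H\le f^+_H=O(n^{8/9})$. Finally, $\fm_H=\Theta(n^{8/9})$ by Theorem~\ref{thm:mon}.
\end{proof}

\subsection{The upper threshold}

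\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $k=e(H)$, $m=m(H)$ and $\mu^+=\mu^+(H)$. An integer $q\equiv1\pmod{L!}$ has no prime factor at most $L$. By Lemma~\ref{lem:enforce}$(b)$, it follows that $f^+_H\ge q-1$ for every such $q\ge2$ for which $(n,q,r(q))$ is admissible.

$(1)$ The upper bound is Claim~\ref{cl:upper}. For the lower bound, take the largest $q\le n^{1/m}/Z$ with $q\equiv1\pmod{L!}$, and use~\eqref{eq:adm2}.

$(2)$ Take any large $q\equiv1\pmod{L!}$. Let $n$ be the least integer with $n\ge(Zq)^{\mu^+}$ and $n\equiv2\pmod q$. As $\mu^+\ge1$, we have $n=O(q^{\mu^+})$. As $q$ is odd, $r(q)=1$. So $(n,q,r(q))$ is admissible by~\eqref{eq:adm1}.

$(3)$ A strictly balanced graph with at least two edges is connected, so $m\ge2/3$. It also satisfies $\mu^+<m$ and $v(H)=k/m$. Let $\eta$ be given by Lemma~\ref{lem:rem} for $\alpha=1/(2m)$ and $\beta=4/5$, and fix
\[
0<\gamma<\min\Big\{\frac1{20},\ \frac1{\mu^+}-\frac1m,\ \frac{\eta}{km}\Big\}.
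\]
Put $Q=n^{1/m+\gamma}$, so that $N^\alpha\le Q\le N^\beta$. Applying Lemma~\ref{lem:rem} to the interval $(0,Q^{-\eta})$, we find $q\in[Q,2Q]$ with $q\equiv1\pmod{L!}$ and $r(q)\le qQ^{-\eta}$.

For large $n$ we have $q\le n^{1/\mu^+}/Z$, so (A1) holds by~\eqref{eq:adm1}. Condition (A2) holds as well, since
\[
\frac{qN_H}{r(q)}\ge Q^\eta\, n^{k/m}(2Q)^{-k}\ge2^{-k}n^{\eta/m-k\gamma}\ge Z .
\]
Therefore $f^+_H\ge n^{1/m+\gamma}-1$. By Claim~\ref{cl:lowerthr}, the assertion holds with $\delta=\gamma/2$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conc}

Theorem~\ref{thm:mon} leaves a gap when $\mu^-(H)<\mu^+(H)$. For such graphs it matters which edge of $H$ is the last one missing, and our strategy lets Avoider make this choice. We do not know the order of $\fm_H$ in general.

Under the strict rules, the main remaining problem is the lower threshold of graphs that are not spacious. For cliques, inequality~\eqref{eq:twin} fails, and our argument does not let Enforcer delete all bad pairs. When $b+1$ is even, Avoider may be able to exploit these pairs, as he does in the box game~\cite{FKN}.

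\begin{question}
Is $f^-_{K_t}=\Theta(n^{2/(t-1)})$ for every $t\ge4$?
\end{question}

Finally, Theorems~\ref{thm:counter} and~\ref{thm:upper} show that separation depends on how the densest subgraphs of $H$ overlap. If they have no common edge, then $\mu^-(H)=m(H)$, and so $f^+_H=\Theta(n^{1/m(H)})$. This suggests the following amendment of Conjecture~\ref{conj:sep}.

\begin{question}
Let $H$ be a connected graph with at least two edges, in which some edge belongs to every subgraph of density $m(H)$. Is it true that $f^-_H=o(f^+_H)$?
\end{question}

\end{document}
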